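# Shape and period of superfluid vortex orbits inside an elliptical boundary: exact results for all aspect ratios

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical integration has shown that a superfluid vortex inside an elliptical boundary moves on nearly self-similar ellipses. Here we replace this observation by inequalities that hold for every orbit and every aspect ratio $b/a<1$. We prove that each orbit lies strictly inside the ellipse through its four vertices, but outside a copy of that ellipse scaled by 0.956. The axis ratio of the orbits increases strictly from the centre to the wall. It lies between $(2/\pi)\,b/a$ and $b/a$, and we give bounds that are sharp at each amplitude. We also prove that the period decreases strictly towards the wall, and show that this fails for some other convex boundaries. As an application, we classify the equilibria of a vortex inside a rotating ellipse.

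## 1 Introduction

Optical box traps can hold a nearly uniform two-dimensional superfluid within a wall of almost any shape [1]. A quantized vortex in such a trap behaves as a point vortex and follows a curve of constant energy. Its energy can be found from a conformal map, by a rule that goes back to Routh and Lin [2,3].

The ellipse is the simplest wall without rotational symmetry. Fetter [4] studied its equilibrium states under rotation. Caldara, Richaud, Massignan and Fetter [5] used conformal maps to express the energy and velocity of a vortex through theta functions. For $b/a=0.6$, they integrated five orbits numerically and found that $(x/x_m)^2+(y/y_m)^2$ falls below 1 by less than 1%, where $x_m$ and $y_m$ are the largest coordinates on the orbit. They described the orbits as nearly self-similar ellipses, and also computed the period numerically.

Less detailed results are known for general walls. Inside a bounded convex wall there is one equilibrium, and all other orbits are closed convex curves [6,7]. Hassainia, Hmidi and Roulley [8] analysed the period $T$ near the equilibrium and near the wall. Their construction of periodic Euler flows takes $dT/dE\neq0$ as a hypothesis. Bartsch and Sacchet [9] inferred from convexity that $T$ is monotone, but we will see that this inference fails.

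We obtain three results for an ellipse with arbitrary semiaxes $a>b$. First, away from the axes, every orbit obeys

$$
\frac{x^2}{x_m^2}+\frac{y^2}{y_m^2}<1\le \frac{x^2}{x_m^2}+\left(\frac{y^2}{y_m^2}\right)^{1-\delta},
\qquad \delta=\frac{5\mu^2}{15+9\mu},\quad \mu=\frac{a^2-b^2}{a^2+b^2}. \tag{1}
$$

Second, $y_m/x_m$ increases strictly with $x_m$, so that no two orbits are similar, and

$$
\frac2\pi\arcsin\frac{x_m}{a}<\frac{y_m}{b}<\frac{x_m}{a}. \tag{2}
$$

Both bounds in Eq. (2) are sharp for each value of $x_m/a$. Third, $dT/dE>0$ on every orbit.

Section 2 recalls the general formalism and treats slender containers. In Sec. 3 we write the energy inside an ellipse in three elementary forms. Sections 4 and 5 prove Eqs. (1) and (2), and Sec. 6 treats the period and a rotating wall. We conclude in Sec. 7. Appendix A proves two auxiliary inequalities.

## 2 Conformal radius and basic physical properties

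### 2.1 Energy and dynamics of a single vortex

Let $z(w)$ map a simply connected container in the plane $w=x+iy$ onto the unit disk. Its conformal radius at $w$ is

$$
r(w)=\frac{1-|z(w)|^2}{|z'(w)|}.
$$

Up to a constant, a positive vortex at $w$ has energy $E=(\pi\hbar^2\bar n/M)\ln r(w)$, where $\bar n$ is the number density and $M$ the atomic mass [5]. Let $r_0$ be the maximum of $r$, and put $U=\ln(r_0/r)$. Hamilton's equations are

$$
\dot x=-\frac{\hbar}{2M}\,\partial_yU,\qquad \dot y=\frac{\hbar}{2M}\,\partial_xU. \tag{3}
$$

The orbits are level curves of $r$. An orbit enclosing an area $\mathcal A$ has period $T=(2M/\hbar)\,d\mathcal A/dU$.

### 2.2 Example: a slender container

Consider the region $|y|<\epsilon h(x)$, $|x|<1$, with $h$ positive and continuous. When magnified by $1/\epsilon$ about $(x,0)$, it tends to a strip of half-width $h(x)$. Carathéodory's kernel theorem [10] then gives, as $\epsilon\to0$,

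$$
\frac{r(x+i\epsilon\tilde y)}{\epsilon}\to\frac{4h}{\pi}\cos\frac{\pi\tilde y}{2h}. \tag{4}
$$

For a rhombus, $h=1-|x|$. Let $\mathcal A_\epsilon(L)$ be the area where $r>(4\epsilon/\pi)\tau$, with $\tau=e^{-L}$ and $L>0$. Dominated convergence gives

$$
\frac{\mathcal A_\epsilon(L)}{\epsilon}\to\frac8\pi\int_\tau^1h\arccos\frac{\tau}{h}\,dh .
$$

The derivative of the limit with respect to $L$ is $(8/\pi)\tau\sqrt{1-\tau^2}$, which first increases and then decreases. The limit is therefore neither convex nor concave in $L$. Pointwise limits preserve both properties, so $\mathcal A_\epsilon$ has neither when $\epsilon$ is small. Hence *the period in a sufficiently thin rhombus is not monotone in the energy.*

The argument in the proof of Lemma 2.4 of Ref. [9] uses the growth of $\partial_\rho U$ with the polar radius $\rho$. The angular velocity, however, is proportional to $\rho^{-1}\partial_\rho U$, which need not grow. The ellipse therefore requires its own proof.

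## 3 Energy of a vortex inside an elliptical boundary

We place the foci at $w=\pm1$, so that $a=\cosh c$ and $b=\sinh c$. We write

$$
A_n=\cosh^2nc,\qquad B_n=\sinh^2nc,\qquad q=e^{-2c}=\frac{a-b}{a+b},
$$

with $A=A_1=a^2$ and $B=B_1=b^2$. Sums and products over odd or even $n$ involve positive $n$ unless stated otherwise. We regard $r$, $U$ and $K=r^{-2}$ as functions of $X=x^2$ and $Y=y^2$, and denote their partial derivatives by subscripts.

### 3.1 Separation in elliptic coordinates

Put $w=\cosh(v+iu)$, $s=\cos^2u$ and $t=\cosh^2v$. Then $0\le s\le1\le t<A$, and

$$
X=st,\qquad Y=(1-s)(t-1). \tag{5}
$$

The diagonal of the Bergman kernel equals $K/\pi$. It is the sum of the squared moduli of any orthonormal basis of square-integrable analytic functions. For an ellipse, such a basis consists of the normalized Chebyshev polynomials [11]

$$
\left(\frac{2j}{\pi\sinh2jc}\right)^{1/2}\frac{\sinh j(v+iu)}{\sinh(v+iu)},\qquad j\ge1 .
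$$

Since $2|\sinh j(v+iu)|^2=\cosh2jv-\cos2ju$, we find

$$
K=\frac{P(t)-P(s)}{t-s}, \tag{6}
$$

where

$$
P(\cosh^2v)=\sum_{j\ge1}\frac{j\cosh2jv}{\sinh2jc}
=\frac14\sum_{n\in2\mathbb Z+1}\frac1{\sinh^2(v-nc)} . \tag{7}
$$

The last step uses $1/\sinh2jc=2\sum_{n\text{ odd}}e^{-2jnc}$. Combining the terms $\pm n$ shows that $P$ is the meromorphic function

$$
P(\zeta)=\sum_{n\text{ odd}}\left[\frac{A_nB_n}{(A_n-\zeta)^2}-\frac{A_n+B_n}{2(A_n-\zeta)}\right]. \tag{8}
$$

The orbit $K=\lambda$ thus has the separated equation

$$
P(s)-\lambda s=P(t)-\lambda t . \tag{9}
$$

### 3.2 Sum and product over confocal ellipses

Define

$$
e_n=1-\frac X{A_n}-\frac Y{B_n}=\frac{(A_n-s)(A_n-t)}{A_nB_n}.
$$

Substitution of Eq. (8) into Eq. (6) gives

$$
K=\sum_{n\text{ odd}}\frac{e_n+2(B_n+Y/B_n)}{2A_nB_n\,e_n^2}. \tag{10}
$$

In particular, $K_X>0$ and $K_Y>0$. Each quarter of an orbit is therefore a decreasing graph in the $(X,Y)$ plane, from $(0,Y_m)$ to $(X_m,0)$.

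By Eq. (7), $P(t)-P(s)$ is an elliptic function of $v$ with periods $2c$ and $i\pi$. It has a double pole at $v=c$ and zeros at $v=\pm iu$. Hence

$$
P(t)-P(s)=C\,\frac{\vartheta_1(u+iv)\,\vartheta_1(u-iv)}{\vartheta_4(u)^2\,\vartheta_4(iv)^2},
$$

where the theta functions have nome $q$ and $C$ is independent of $v$. Antisymmetry under $u\leftrightarrow iv$ shows that $C$ is also independent of $u$. Jacobi's products [12] can be written as

$$
\vartheta_1(u)\propto\sin u\prod_{n\text{ even}}\left(1-\frac{\cos^2u}{A_n}\right),\qquad
\vartheta_4(u)\propto\prod_{n\text{ odd}}\left(1-\frac{\cos^2u}{A_n}\right).
$$

They yield a Cartesian form of the theta-function energy of Ref. [5]:

$$
\frac r{r_0}=\prod_{n\text{ odd}}\frac{1-x^2/A_n-y^2/B_n}{|1-w^2/A_{n+1}|}. \tag{11}
$$

We now set $w=\rho e^{i\theta}$ and expand the logarithm. Throughout the ellipse,

$$
U=\sum_{j\ge1}\frac{c_j(\theta)}{j}\rho^{2j},\qquad
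c_j=\sum_{n\text{ odd}}\left[\left(\frac{\cos^2\theta}{A_n}+\frac{\sin^2\theta}{B_n}\right)^{j}-\frac{\cos2j\theta}{A_{n+1}^{\,j}}\right]>0 . \tag{12}
$$

Each bracket is positive because $B_n<A_n<A_{n+1}$.

The coefficient $c_1$ can be summed with Jacobi's four-square identity [13],

$$
\vartheta_3^4=1+8\sum_{n\ge1}\frac{q^n}{[1+(-q)^n]^2},
$$

where $\vartheta_j=\vartheta_j(0)$. Using it at $q$ and at $-q$ gives the central values

$$
U_X^0=\sum_{n\ge1}\frac{(-1)^{n+1}}{A_n}=\frac{1-\vartheta_4^4}{2},\qquad
U_Y^0=\sum_{n\text{ odd}}\frac1{B_n}+\sum_{n\text{ even}}\frac1{A_n}=\frac{\vartheta_3^4-1}{2}. \tag{13}
$$

## 4 Vortex trajectories: departure from an ellipse

The ellipse through the vertices of an orbit becomes a straight chord in the $(X,Y)$ plane. We prove Eq. (1) by bounding the curvature of the orbit in this plane from both sides.

### 4.1 No orbit is an ellipse

We need two properties of $P$. Equations (6) and (11) at $s=0$ give, by analytic continuation,

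$$
P(\zeta)-P(0)=C_1\,\zeta\prod_{n\text{ odd}}\left(\frac{1+\zeta/B_{n+1}}{1-\zeta/A_n}\right)^2,\qquad C_1>0 .
$$

The Taylor coefficients are positive, so $P$ is increasing and strictly convex on $[0,A)$.

At $s=1$ we have $P(\cosh^2v)-P(1)=\varphi(v)^2$, where

$$
\varphi(v)=r_0^{-1}\sinh v\;e^{U(\cosh^2v,\,0)},\qquad 0<v<c .
$$

By Eq. (12), the exponential is increasing and convex in $v$. Therefore

$$
\varphi'/\varphi\ge\coth v,\qquad \varphi'\ \text{is increasing on }(0,c). \tag{14}
$$

**Curvature as a sum of residues.** Fix a point with $0<s<1<t$ on the orbit $K=\lambda$, and define

$$
G(\zeta)=P(\zeta)-P(s)-\lambda(\zeta-s)=P(\zeta)-P(1)-\lambda(\zeta-\zeta_0).
$$

Then $G(s)=G(t)=0$. Strict convexity gives $\alpha=-G'(s)>0$ and $\beta=G'(t)>0$. It also gives $G(1)<0$, which means $\zeta_0<1$.

We parametrize the orbit by the common value of the two sides of Eq. (9). The derivatives of the coordinates are

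$$
s'=-\frac1\alpha,\quad t'=\frac1\beta,\quad s''=\frac{P''(s)}{\alpha^3},\quad t''=-\frac{P''(t)}{\beta^3}.
$$

Equation (5) gives $Y'>0$, and hence $X'<0$. With $d=t-s$, it also gives

$$
X'Y''-Y'X''=d\,(s't''-t's'')-2s't'(s'+t')=-\frac{2d^2}{\alpha\beta}\,J,
$$

where

$$
J=\frac{P''(s)}{2d\alpha^2}+\frac1{d^2\alpha}-\frac{P''(t)}{2d\beta^2}-\frac1{d^2\beta}. \tag{15}
$$

Thus $d^2Y/dX^2$ has the sign of $J$. The first two terms of $J$ are the residue at $s$ of $1/(GQ)$, where $Q(\zeta)=(\zeta-s)(\zeta-t)$. The last two are its residue at $t$.

**The other zeros of $G$.** Periodicity gives $P(A_{2k})=P(1)$, so $G(A_{2k})<0$ for $k\ge1$. At each pole $A_{2k\pm1}$, the function $G$ tends to $+\infty$. There are consequently real zeros $\zeta_k^\pm$ with

$$
A_{2k-1}<\zeta_k^-<A_{2k}<\zeta_k^+<A_{2k+1}.
$$

Consider the closed contour $\zeta=\cosh^2(2Nc+iu)$, $0\le u\le\pi$. On it, $P(\zeta)=P(\cos^2u)$ is bounded independently of $N$, while $|\zeta|\ge B_{2N}$. For large $N$, therefore, $G$ has winding number one.

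The contour encloses $N$ double poles, and so it encloses $2N+1$ zeros. We have already found that many: $s$, $t$, $\zeta_1^-,\dots,\zeta_N^-$ and $\zeta_1^+,\dots,\zeta_{N-1}^+$. These zeros are thus simple, and there are no others.

The integral of $1/(GQ)$ around the contour vanishes as $N\to\infty$. It follows that

$$
J=\lim_{N\to\infty}\left[\sum_{k=1}^{N}\frac1{|G'(\zeta_k^-)|\,Q(\zeta_k^-)}-\sum_{k=1}^{N-1}\frac1{G'(\zeta_k^+)\,Q(\zeta_k^+)}\right]. \tag{16}
$$

**Each pair is positive.** Fix $k$ and write $\zeta^\pm=\cosh^2v_\pm$, with $v_\pm=2kc\pm\sigma_\pm$ and $0<\sigma_\pm<c$. The function in Eq. (7) is even and $2c$-periodic in $v$. At either zero we therefore have

$$
\varphi(\sigma)^2=\lambda(\zeta-\zeta_0),\qquad |P'(\zeta)|=\frac{2\varphi(\sigma)\varphi'(\sigma)}{\sinh2v}. \tag{17}
$$

The first relation shows that $\sigma_-<\sigma_+$. Equations (14) and (17) give

$$
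\frac{\lambda}{|P'(\zeta)|}\le\frac{\tanh\sigma\,\sinh2v}{2(\zeta-\zeta_0)}<\frac{|A_{2k}-\zeta|}{\zeta-\zeta_0},
$$

because

$$
|A_{2k}-\zeta|=\sinh\sigma\,\sinh(2kc+v)=\tfrac12\tanh\sigma\,(\sinh2v+\sinh4kc).
$$

Now $|G'(\zeta^-)|=|P'(\zeta^-)|+\lambda$ and $G'(\zeta^+)=|P'(\zeta^+)|-\lambda$. With $W=Q|P'|/(\zeta-\zeta_0)$, we obtain

$$
|G'(\zeta^-)|\,Q(\zeta^-)<(A_{2k}-\zeta_0)\,W(\zeta^-),\qquad
G'(\zeta^+)\,Q(\zeta^+)>(A_{2k}-\zeta_0)\,W(\zeta^+).
$$

Finally, Eq. (17) gives, at either zero,

$$
W=\sqrt\lambda\;\varphi'(\sigma)\cdot\frac{\zeta-s}{\sqrt\zeta}\cdot\frac{\zeta-t}{\sqrt{(\zeta-1)(\zeta-\zeta_0)}} .
$$

All three factors are larger at $\zeta^+$ than at $\zeta^-$, since $\sigma_+>\sigma_-$, $s>0$ and $t>1>\zeta_0$.

Every pair in Eq. (16) is thus positive, as is the unpaired term. Hence $J>0$, and *$y^2$ is a strictly convex function of $x^2$ along every orbit*. A strictly convex graph lies below its chord, which proves the first inequality in Eq. (1).

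### 4.2 Every orbit is close to an ellipse

Apart from a positive constant, each term of Eq. (10) has the form $f=(e+p)/e^2$. Here

$$
\xi=X/A_n,\quad \eta=Y/B_n,\quad e=1-\xi-\eta,\quad p=2(B_n+\eta).
$$

Its derivatives are

$$
f_\eta=\frac{3e+2p}{e^3},\quad f_{\xi\xi}=\frac{2e+6p}{e^4},\quad
f_{\xi\eta}=f_{\xi\xi}+\frac4{e^3},\quad f_{\eta\eta}=f_{\xi\xi}+\frac8{e^3}.
$$

The Hessian has determinant $-16/e^6$. Adding $\delta f_\eta/\eta$ to its $\eta\eta$ entry makes it positive semidefinite, provided that

$$
\frac{(e+3p)(3e+2p)}{e\eta}\ge\frac8\delta . \tag{18}
$$

The left side equals

$$
\frac{24B_n^2}{e\eta}+B_n\left(\frac{48}{e}+\frac{22}{\eta}\right)+22+\frac{3e}{\eta}+\frac{24\eta}{e}.
$$

Since $e+\eta\le1$ and $B_n\ge B$, it is at least

$$
96B^2+(\sqrt{48}+\sqrt{22})^2B+22+12\sqrt2>96B^2+134B+38.9 .
$$

For $\delta$ as in Eq. (1), with $1/\mu=1+2B$, the right side of Eq. (18) is $96B^2+124.8B+38.4$. The condition therefore holds for every $n$.

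Summing over $n$, the Hessian of $K$ becomes positive semidefinite when $\delta K_Y/Y$ is added to $K_{YY}$. We now write the orbit as $X(Y)$ and differentiate $K=\lambda$ twice:

$$
K_XX''=-\left(K_{XX}X'^2+2K_{XY}X'+K_{YY}\right)\le\frac{\delta K_Y}{Y}=-\frac{\delta K_XX'}{Y}.
$$

Thus $(Y^\delta X')'\le0$, and $X$ is a concave function of $Y^{1-\delta}$. A concave graph lies above its chord, which proves the second inequality in Eq. (1).

The deviation studied in Ref. [5] is $\Delta=1-x^2/x_m^2-y^2/y_m^2$. Since $\delta<5/24$, away from the vertices we have

$$
0<\Delta\le\max_{0\le\tau\le1}\left(\tau^{1-\delta}-\tau\right)=\delta(1-\delta)^{(1-\delta)/\delta}<0.412\,\delta<0.086 . \tag{19}
$$

Every orbit therefore encloses its vertex ellipse scaled by $0.956$.

### 4.3 Limiting cases

For a slender ellipse, we rescale to $a=1$ and use Eq. (4) with $h=\sqrt{1-x^2}$. The limiting orbits are $h\cos(\pi\tilde y/2h)=\tau$, with $\tau=\sqrt{1-x_m^2}$. Hence

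$$
\frac{y_m}{b}\to\frac2\pi\arccos\tau,\qquad
\Delta\to\frac{h^2-\tau^2}{1-\tau^2}-h^2\,\frac{\arccos^2(\tau/h)}{\arccos^2\tau}. \tag{20}
$$

At $\tau=0.4$ and $h=0.7$, the last expression exceeds $0.055$. The best constant valid for all ellipses in Eq. (19) thus lies between $0.055$ and $0.086$.

For a nearly circular wall, fix $\kappa=x_m/a$ and let $\mu\to0$. The first term of Eq. (10) is proportional to $(1+\mu D)/e_1^2$, with $D=Y/B-X/A$. The other terms add a constant, up to a relative error $O(\mu^4)$. Along an orbit, $e_1$ is therefore proportional to $\sqrt{1+\mu D}$ to this accuracy. Expanding the root and subtracting the chord gives

$$
\Delta=\tfrac18\mu^2\kappa^2(1-\kappa^2)\sin^22\theta+O(\mu^3). \tag{21}
$$

The order $\mu^2$ of the bound $0.412\,\delta$ is consequently optimal.

## 5 Vortex trajectories: departure from self-similarity

### 5.1 The axis ratio increases outwards

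On the minor axis, Eq. (11) is a product of the factors $1-Y/B_n$ and $(1+Y/A_{n+1})^{-1}$. All are positive, strictly decreasing and convex. Hence $r(0,Y)$ is strictly convex.

On the major axis, a partial product has interlacing zeros and poles. Its partial-fraction expansion is

$$
\prod_{k=1}^N\frac{1-X/A_{2k-1}}{1-X/A_{2k}}=\text{const}-\sum_{k=1}^N\frac{\omega_k}{A_{2k}-X}.
$$

Each $\omega_k$ is positive, because the product is negative just below $A_{2k}$. Letting $N\to\infty$ shows that $r(X,0)$ is concave.

The vertices satisfy $r(0,Y_m)=r(X_m,0)$. The inverse of $r(0,\cdot)$ is decreasing and strictly convex, so $Y_m$ is a strictly convex function of $X_m$. It vanishes at $X_m=0$ and tends to $B$ as $X_m\to A$. Therefore $y_m/x_m$ increases strictly to $b/a$, which proves the upper bound in Eq. (2).

By Eq. (13), the central value is

$$
\lim_{x_m\to0}\frac{y_m}{x_m}=\left(\frac{1-\vartheta_4^4}{\vartheta_3^4-1}\right)^{1/2}. \tag{22}
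$$

For the container of Ref. [5], $q=1/4$, and the axis ratio runs from about $0.473$ to $0.6$.

### 5.2 Sharp bounds

Put $\ell^2=x^2/a^2+y^2/b^2$. Exactly self-similar elliptical orbits would make $r$ a function of $\ell$ alone. We now bound $r$ by two such functions.

For the upper bound we use Szegő's symmetrization theorem [14,15]. Suppose that a domain is starlike about $w$, with its boundary at distance $R(\theta)$ in direction $\theta$. The theorem states that replacing $R(\theta)$ by $\sqrt{R(\theta)R(\theta+\pi)}$ does not decrease the conformal radius at $w$.

For an ellipse, $R(\theta)$ and $-R(\theta+\pi)$ are the two roots of the quadratic equation $\ell^2(w+Re^{i\theta})=1$. Their product gives

$$
R(\theta)R(\theta+\pi)=[1-\ell^2(w)]\,R_0(\theta)^2,
$$

where $R_0$ is measured from the centre. The symmetrized domain is thus the original ellipse scaled by $\sqrt{1-\ell^2}$, and $r\le r_0\sqrt{1-\ell^2}$.

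For the lower bound, Appendix A shows that

$$
BU_Y^0<\frac{\pi^2}{8},\qquad AU_X<BU_Y\ \text{ throughout the ellipse}. \tag{23}
$$

In Eq. (11) we use $\ln(1+Y/A_n)\le Y/A_n$ and $B_n\ge n^2B$. Together with the first inequality in Eq. (23), they give, for $Y>0$,

$$
U(0,Y)\le U_Y^0\,Y+\sum_{j\ge2}\sum_{n\text{ odd}}\frac{Y^j}{jB_n^j}
<\sum_{j\ge1}\sum_{n\text{ odd}}\frac1j\left(\frac{Y}{n^2B}\right)^j=-\ln\cos\frac{\pi y}{2b}.
$$

The second inequality in Eq. (23) shows that, at fixed $\ell$, the maximum of $U$ lies on the minor axis. For $0<\ell<1$ we conclude that

$$
\cos\frac{\pi\ell}{2}<\frac r{r_0}\le\sqrt{1-\ell^2}. \tag{24}
$$

Applying the lower bound at one vertex and the upper bound at the other gives $\cos(\pi y_m/2b)<\sqrt{1-x_m^2/a^2}$. This is the lower bound in Eq. (2).

By Eq. (20), that bound is approached at every amplitude as $b/a\to0$. The upper bound in Eq. (2) is approached as $b/a\to1$. Since $\arcsin\kappa>\kappa$, we also have

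$$
\frac2\pi\,\frac ba<\frac{y_m}{x_m}<\frac ba , \tag{25}
$$

and neither constant can be improved.

## 6 Precession of the vortex

### 6.1 Stationary boundary

Equations (3) and (12) give the angular velocity

$$
\dot\theta=\frac{\hbar}{2M\rho}\,\partial_\rho U=\frac\hbar M\sum_{j\ge1}c_j(\theta)\,\rho^{2j-2}. \tag{26}
$$

All coefficients are positive. At each fixed polar angle, $\dot\theta$ therefore has a positive derivative with respect to $\rho>0$, and hence with respect to $U$. Differentiating $T=\int_0^{2\pi}d\theta/\dot\theta$ gives $dT/dU<0$, or $dT/dE>0$. The period hypothesis of Ref. [8] thus holds on every orbit of every ellipse.

The mean frequency $2\pi/T$ increases strictly from its central value

$$
\Omega_0=\frac\hbar M\sqrt{U_X^0U_Y^0}=\frac{\hbar}{2M}\sqrt{(1-\vartheta_4^4)(\vartheta_3^4-1)} \tag{27}
$$

and diverges at the wall, where $e_1$ vanishes.

### 6.2 Example: a rotating boundary

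Let the wall rotate at angular velocity $\Omega$, as in Ref. [4]. In the rotating frame, the vortex-free flow has velocity $\Omega\big((1+\mu)y,\,-(1-\mu)x\big)$ [16]. Equation (3) then holds with $U$ replaced by

$$
H=U-\nu\ell^2,\qquad \nu=\frac{2M\Omega}{\hbar}\,\frac{a^2b^2}{a^2+b^2}.
$$

An equilibrium away from the axes would require $AU_X=\nu=BU_Y$, which Eq. (23) excludes. By Eq. (12), $AU_X(X,0)$ and $BU_Y(0,Y)$ increase strictly to infinity from the respective values

$$
\nu_1=\tfrac12a^2(1-\vartheta_4^4),\qquad \nu_2=\tfrac12b^2(\vartheta_3^4-1)>\nu_1 .
$$

At an off-centre equilibrium, the second derivative of $H$ along the axis is positive. Equation (23) fixes the sign of the transverse one. The complete list of equilibria follows.

1. The centre is an extremum of $H$, and hence dynamically stable, for $\nu<\nu_1$ and for $\nu>\nu_2$. It is a saddle for $\nu_1<\nu<\nu_2$.
2. One symmetric pair lies on the major axis precisely when $\nu>\nu_1$. Both points are stable minima.
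3. One symmetric pair lies on the minor axis precisely when $\nu>\nu_2$. Both points are saddles.

## 7 Conclusions and outlook

The orbits inside an elliptical wall are never exact ellipses, but they stay within 4.4% of one in the radial direction, however elongated the wall is. Self-similarity is a coarser approximation: the axis ratio can vary by a factor arbitrarily close to $\pi/2$ between the centre and the wall. The period is strictly monotone for every ellipse, although convexity alone does not ensure this.

We have not determined the best uniform constant in Eq. (19), only that it lies between $0.055$ and $0.086$. We conjecture that it is the maximum of the slender-limit expression in Eq. (20). It would also be interesting to apply the residue method of Sec. 4.1 to films on quadric surfaces bounded by a line of curvature, whose metrics separate in confocal coordinates.

## Appendix A Proof of the two inequalities in Eq. (23)

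### A.1 The central coefficient

For $c\ge1$, we use $A_n>B_n\ge e^{2(n-1)c}B$ in Eq. (13). This gives

$$
BU_Y^0\le(1-e^{-2})^{-1}<1.16<\pi^2/8 .
$$

For $c\le1$, Jacobi's imaginary transformation [12] gives

$$
\vartheta_3^4=\frac{\pi^2}{4c^2}+\frac{\pi^2}{4c^2}\left[\Big(1+2\sum_{j\ge1}\tilde q^{\,j^2}\Big)^4-1\right],\qquad \tilde q=e^{-\pi^2/(2c)}.
$$

Each function $\tilde q^{\,j}/c^2$ with $j\ge1$ increases on $(0,1]$. The second term is therefore at most its value at $c=1$, where $\tilde q<0.0072$, and this value is below $0.15$. Using $\pi^2/12<0.85$ and $\sinh^{-2}c>c^{-2}-1/3$, we obtain

$$
2U_Y^0=\vartheta_3^4-1<\frac{\pi^2}{4}\left(\frac1{c^2}-\frac13\right)<\frac{\pi^2}{4B}.
$$

### A.2 The gradient

We apply $B\partial_Y-A\partial_X$ to each term of $U$ in Eq. (11). For odd $n$, the term $-\ln e_n$ contributes

$$
-\frac{A_n-A}{(A_n-s)(A_n-t)}.
$$

This vanishes for $n=1$ and otherwise exceeds $-1/(A_n-s)$.

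For even $n$, put $\Lambda=A_n-X-Y=B_n+(1-s)-(t-1)$. Since $t-1<B$, we have $\Lambda>1-s$ and $Y<B\Lambda$. We also have $|A_n-w^2|^2=\Lambda^2+4A_nY$. The term $\ln|1-w^2/A_n|$ thus contributes

$$
\frac{\Lambda+2BA_n}{\Lambda^2+4A_nY}>\frac1{\Lambda+2BA_n}\ge\frac1{A_{n+1}-s}.
$$

The last step uses $\Lambda\le A_n-s$ and

$$
A_{n+1}-A_n=\sinh c\,\sinh[(2n+1)c]\ge B(1+\cosh2nc)=2BA_n .
$$

Each even term outweighs the following odd term, so $BU_Y-AU_X>0$.
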